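\documentclass[a4paper,english,fontsize=11pt,parskip=half,abstracton]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem*{ThmA}{Theorem~A}
\newtheorem*{ThmB}{Theorem~B}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Lattices spanned by character values}
\author{Claude}
\date{Autonomous unpublished manuscript}

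\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
The character values of a finite group $G$ generate an order $\ZZ[G]$ in the ring of integers $\ZZ_K$ of a number field $K$. Bächle and Sambale showed that $\ZZ_K/\ZZ[G]$ is annihilated by a power of $|G|$, and by a proper divisor of $|G|$ if $G\ne 1$ is nilpotent. We give a short proof of both theorems, based on the first orthogonality relation and the trace form. For nilpotent $G$ it shows that $|G:\Z(G)|$ already annihilates $\ZZ_K/\ZZ[G]$.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group. The entries of its character table generate a number field $K:=\QQ(G)$, and they generate a ring $\ZZ[G]$ (not to be confused with the group ring) of finite index in the ring of integers $\ZZ_K$. Bächle and Sambale proved that only primes dividing $|G|$ occur in this index \cite[Theorem~A]{BS}, and that for nilpotent $G\ne1$ some proper divisor of $|G|$ annihilates $\ZZ_K/\ZZ[G]$ \cite[Theorem~B]{BS}. The purpose of this note is to give a simpler proof. It yields both results in a somewhat stronger form.

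\begin{ThmA}
For every finite group $G$, some power of $|G:\Z(G)|$ annihilates $\ZZ_{\QQ(G)}/\ZZ[G]$. Hence, a prime which divides $|\ZZ_{\QQ(G)}/\ZZ[G]|$ also divides $|G|$.
\end{ThmA}

\begin{ThmB}
For every finite nilpotent group $G$ we have
\[|G:\Z(G)|\,\ZZ_{\QQ(G)}\subseteq\ZZ[G].\]
Hence, if $G\ne1$, the exponent of $\ZZ_{\QQ(G)}/\ZZ[G]$ divides $|G|$ properly.
\end{ThmB}

The proofs in \cite{BS} start from the columns of the character table and use a theorem of Leopoldt together with estimates for discriminants. Most of the work goes into $2$-groups, for which no single column need generate $K$. That case is handled by listing the subfields of the $2$-power cyclotomic fields with their integral bases, by an induction on $|G|$, and by two case analyses of the coefficients of character values. Orders generated by character values were later considered in \cite{Malinin} in connection with integral representations, but we know of no other proof of the two theorems.

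We work with rows and need none of these steps. Let $L$ be the additive group spanned by the values of $\chi\in\Irr(G)$, and let $L^*$ be its dual under a trace form. The first orthogonality relation gives $|G:\Z(G)|L^*\subseteq L$, and Theorem~A follows at once. For $p$-groups one can extract a square root: if $m^2L^*\subseteq L$, then $L$ contains $m$ times the ring of integers. Finally, for a $p$-group the field $K$ is generated by two rows, that is, by one row of the character table of $G\times G$. Passing to $G\times G$ squares the index of the center, and the square root gives Theorem~B.

The reduction to Sylow subgroups is taken from \cite{BS}, as is the idea that the fields of values form a chain when $p$ is odd. Proposition~\ref{row} is a counterpart for rows of \cite[Proposition~6]{BS}, and a similar computation underlies Jacobinski's conductor formula \cite{Jacobinski}. The identity \eqref{resolvent}, which links Lagrange resolvents to the trace form, is a classical tool of Galois module theory (see \cite{ErezMorales,Froehlich}).

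Bächle and Sambale conjectured that their Theorem~B holds for all finite groups $G\ne1$ \cite[Conjecture~C]{BS}. We do not settle this conjecture.

\section{Preliminaries}

Let $\zeta_n$ be a primitive complex $n$-th root of unity and $\QQ_n:=\QQ(\zeta_n)$. We use two standard facts about these fields: the ring of integers of $\QQ_n$ is $\ZZ[\zeta_n]$, and if $n$ is a power of a prime $p$, then exactly one prime ideal of this ring lies over $p$ (see \cite[\S I.10]{Neukirch}).

Let $F\subseteq K$ be number fields. A \emph{lattice} in $K|F$ is a finitely generated $\ZZ_F$-submodule $L\subseteq K$ which spans $K$ over $F$. Its \emph{dual} is
\[L^*:=\{x\in K:\Tr_{K|F}(xL)\subseteq\ZZ_F\}.\]
The trace form identifies $L^*$ with $\Hom_{\ZZ_F}(L,\ZZ_F)$. Since finitely generated torsion-free modules over a Dedekind domain are projective, we have $L^{**}=L$.

In the rest of this section, $1<r\le q$ are powers of a prime $p$, and
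\[F:=\QQ_r\subseteq K\subseteq\QQ_q,\qquad d:=|K:F|,\qquad \Tr:=\Tr_{K|F}.\]
The case $r=2$, where $F=\QQ$, is included. Note that $d$ divides $|\QQ_q:F|=\phi(q)/\phi(r)=q/r$.

\begin{Lem}\label{trace}
We have $\Tr(\ZZ_K)\subseteq d\,\ZZ_F$.
\end{Lem}
\begin{proof}
The conjugates of $\zeta_q$ over $F$ are the numbers $\eta\zeta_q$ with $\eta^{q/r}=1$. Hence, $\Tr_{\QQ_q|F}(\zeta_q^j)=\zeta_q^j\sum_\eta\eta^j$ equals $0$ or $\frac{q}{r}\zeta_q^j$. For $\alpha\in\ZZ_K\subseteq\ZZ[\zeta_q]$ it follows that $\frac{1}{d}\Tr(\alpha)=\frac{r}{q}\Tr_{\QQ_q|F}(\alpha)$ is an algebraic integer.
\end{proof}

The next result provides the square root mentioned in the introduction.

\begin{Prop}\label{root}
Let $L\subseteq\ZZ_K$ be a lattice in $K|F$ which is invariant under $\Gal(K|\QQ)$, and let $m$ be a power of $p$. If $m^2L^*\subseteq L$, then $m\ZZ_K\subseteq L$.
\end{Prop}
\begin{proof}
Fix $x\in L^*$. The group $\Gamma:=\Gal(K|F)$ is abelian of order $d\mid q$, so its characters take values in $\QQ_q$. For $\lambda\in\Irr(\Gamma)$ we form the resolvent
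\[y_\lambda:=m\sum_{\sigma\in\Gamma}\lambda(\sigma)\sigma(x)\in\QQ_q.\]
Complex conjugation commutes with $\Gamma$, and therefore
\begin{equation}\label{resolvent}
y_\lambda\overline{y_\lambda}
=m^2\sum_{\sigma,\tau\in\Gamma}\lambda(\sigma)\overline{\lambda(\sigma\tau)}\,\sigma(x)\,\sigma\tau(\overline{x})
=\sum_{\tau\in\Gamma}\overline{\lambda(\tau)}\,\Tr\bigl(x\,\tau(m^2\overline{x})\bigr).
\end{equation}
By hypothesis, $L$ contains $m^2x$ and its Galois conjugates $\tau(m^2\overline{x})$. As $x\in L^*$, all traces in \eqref{resolvent} lie in $\ZZ_F$. Thus, $y_\lambda\overline{y_\lambda}$ is an algebraic integer.

Let $v$ be the valuation at the prime of $\QQ_q$ over $p$. Being unique, this prime is fixed by complex conjugation. Hence, $2v(y_\lambda)=v(y_\lambda\overline{y_\lambda})\ge0$. At all other primes $y_\lambda$ is integral as well, because $m^2x\in\ZZ_K$ and $m$ is a power of $p$. So every $y_\lambda$ is an algebraic integer, and
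\[mdx=\sum_{\lambda\in\Irr(\Gamma)}y_\lambda\in\ZZ_K.\]
For $\alpha\in\ZZ_K$, Lemma~\ref{trace} now gives $\Tr(m\alpha x)=\frac1d\Tr(\alpha\cdot mdx)\in\ZZ_F$. Since $x\in L^*$ was arbitrary, $m\alpha\in L^{**}=L$.
\end{proof}

\section{General results}

Let $G$ be any finite group and $\chi\in\Irr(G)$. We put
\[\QQ(\chi):=\QQ(\chi(g):g\in G),\qquad L(\chi):=\sum_{g\in G}\ZZ\chi(g)\subseteq\ZZ_{\QQ(\chi)}.\]
Every Galois conjugate of $\chi(g)$ has the form $\chi(g^j)$, so $L(\chi)$ is invariant under $\Gal(\QQ(\chi)|\QQ)$.

As usual, $\Z(\chi)\supseteq\Z(G)$ is the group of elements which act as scalars in a representation affording $\chi$. There is a linear character $\mu$ of $\Z(\chi)$, with kernel $\Ker(\chi)$, such that
\begin{equation}\label{central}
\chi(zg)=\mu(z)\chi(g)\qquad(z\in\Z(\chi),\ g\in G).
\end{equation}
The values of $\mu$ are the $r$-th roots of unity, where $r:=|\Z(\chi):\Ker(\chi)|$. By \eqref{central}, the field $F(\chi):=\QQ_r$ lies in $\QQ(\chi)$, and $L(\chi)$ is a module over $\ZZ_{F(\chi)}=\ZZ[\zeta_r]$.

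\begin{Prop}\label{row}
The module $L(\chi)$ is a lattice in $\QQ(\chi)|F(\chi)$, and
\[|G:\Z(\chi)|\,\ZZ_{\QQ(\chi)}\subseteq|G:\Z(\chi)|\,L(\chi)^*\subseteq L(\chi).\]
\end{Prop}
\begin{proof}
Let $\Gamma$ be the Galois group and $\Tr$ the trace of $\QQ(\chi)|F(\chi)$. For $1\ne\sigma\in\Gamma$ the irreducible character $\sigma\circ\chi$ differs from $\chi$. Hence, for every $x\in\QQ(\chi)$, the first orthogonality relation yields
\[\sum_{g\in G}\Tr\bigl(x\chi(g)\bigr)\chi(g^{-1})=\sum_{\sigma\in\Gamma}\sigma(x)\sum_{g\in G}\sigma(\chi(g))\chi(g^{-1})=|G|x.\]
Since $\Tr$ is $F(\chi)$-linear, \eqref{central} shows that the summand on the left depends only on the coset $g\Z(\chi)$. Therefore,
\[|G:\Z(\chi)|\,x=\sum_{g\Z(\chi)\in G/\Z(\chi)}\Tr\bigl(x\chi(g)\bigr)\chi(g^{-1}).\]
In particular, $L(\chi)$ spans $\QQ(\chi)$ over $F(\chi)$. If $x\in L(\chi)^*$, then the right hand side lies in $L(\chi)$. This proves the second inclusion. The first one holds because traces of algebraic integers are integral.
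\end{proof}

Several rows can be merged into one by passing to a direct power of $G$. For $\chi_1,\ldots,\chi_s\in\Irr(G)$, the character $\theta:=\chi_1\times\ldots\times\chi_s\in\Irr(G^s)$ has the values $\chi_1(g_1)\cdots\chi_s(g_s)$. Hence,
\begin{equation}\label{power}
\QQ(\theta)=\QQ(\chi_1)\cdots\QQ(\chi_s),\qquad L(\theta)\subseteq\ZZ[G],\qquad\Z(G)^s\subseteq\Z(\theta)
\end{equation}
(for the first equation, set all but one of the $g_i$ equal to $1$). This gives Theorem~A.

\begin{Cor}\label{corA}
Let $s:=\lvert\Irr(G)\rvert$. Then $|G:\Z(G)|^s\,\ZZ_{\QQ(G)}\subseteq\ZZ[G]$.
\end{Cor}
\begin{proof}
In \eqref{power} let $\chi_1,\ldots,\chi_s$ be all the irreducible characters of $G$, and apply Proposition~\ref{row} to $\theta$.
\end{proof}

\section{Nilpotent groups}

Let $G$ be a $p$-group and $1_G\ne\chi\in\Irr(G)$. By Schur's lemma, $\Z(\chi)/\Ker(\chi)$ is the center of the non-trivial $p$-group $G/\Ker(\chi)$. Its order $r$ is therefore a power of $p$ with $r>1$, and
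\begin{equation}\label{tower}
\QQ_p\subseteq F(\chi)=\QQ_r\subseteq\QQ(\chi)\subseteq\QQ_{|G|}.
\end{equation}

\begin{Prop}\label{pgroup}
Let $G$ be a $p$-group and $\chi\in\Irr(G)$. If $m$ is a power of $p$ such that $|G:\Z(\chi)|$ divides $m^2$, then $m\ZZ_{\QQ(\chi)}\subseteq L(\chi)$.
\end{Prop}
\begin{proof}
This is clear for $\chi=1_G$. Otherwise, \eqref{tower} places us in the setting of Proposition~\ref{root}, and the hypothesis $m^2L(\chi)^*\subseteq L(\chi)$ holds by Proposition~\ref{row}.
\end{proof}

\begin{Lem}\label{two}
For every $p$-group $G$ there are $\chi,\psi\in\Irr(G)$ with $\QQ(G)=\QQ(\chi)\QQ(\psi)$. If $p$ is odd, one can take $\psi=1_G$.
\end{Lem}
\begin{proof}
We may assume that $G\ne1$. If $p$ is odd, then $\Gal(\QQ_{|G|}|\QQ_p)$ is a cyclic $p$-group. By \eqref{tower}, the fields $\QQ(\chi)$ form a chain, and the largest of them is $\QQ(G)$.

If $p=2$, then $\Gal(\QQ_{2|G|}|\QQ_4)$ is a cyclic $2$-group, so the fields $\QQ(\chi)\QQ_4$ form a chain. If $\chi$ yields the largest one, then $\QQ(\chi)\subseteq\QQ(G)\subseteq\QQ(\chi)\QQ_4$. Thus, $|\QQ(G):\QQ(\chi)|\le2$ and one more character suffices.
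\end{proof}

For the reduction to $p$-groups we recall a textbook fact, including its proof.

\begin{Lem}\label{coprime}
Let $K\subseteq\QQ_a$ and $E\subseteq\QQ_b$ be subfields, where $\gcd(a,b)=1$. Then $\ZZ_{KE}=\ZZ_K\ZZ_E$.
\end{Lem}
\begin{proof}
The multiplication map $\ZZ[\zeta_a]\otimes_\ZZ\ZZ[\zeta_b]\to\ZZ[\zeta_{ab}]$ is a surjection between free abelian groups of equal rank, hence an isomorphism. The subgroups $\ZZ_K\subseteq\ZZ[\zeta_a]$ and $\ZZ_E\subseteq\ZZ[\zeta_b]$ are direct summands, as the quotients are torsion-free. So $\ZZ_K\ZZ_E$ is a direct summand of $\ZZ[\zeta_{ab}]$. Consequently, the finite group $\ZZ_{KE}/\ZZ_K\ZZ_E$ is torsion-free, and thus trivial.
\end{proof}

Since non-trivial nilpotent groups have non-trivial center, Theorem~B is contained in the following.

\begin{Thm}\label{main}
Let $G$ be a finite nilpotent group. Then $|G:\Z(G)|\,\ZZ_{\QQ(G)}\subseteq\ZZ[G]$. If $|G|$ is odd, then $m\ZZ_{\QQ(G)}\subseteq\ZZ[G]$ for every positive integer $m$ such that $|G:\Z(G)|$ divides $m^2$.
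\end{Thm}
\begin{proof}
Let $P_1,\ldots,P_t$ be the Sylow subgroups of $G$. As $G$ is their direct product, $\QQ(G)$ is the compositum of the fields $\QQ(P_i)\subseteq\QQ_{|P_i|}$. Lemma~\ref{coprime} gives $\ZZ_{\QQ(G)}=\ZZ_{\QQ(P_1)}\cdots\ZZ_{\QQ(P_t)}$. Moreover, $|G:\Z(G)|=\prod_i|P_i:\Z(P_i)|$, and the ring $\ZZ[G]$ contains every $\ZZ[P_i]$. It therefore suffices to treat a $p$-group $G$, with $m$ replaced by its $p$-part.

Choose $\chi$ and $\psi$ as in Lemma~\ref{two} and put $\theta:=\chi\times\psi\in\Irr(G\times G)$. By \eqref{power}, we have $\QQ(\theta)=\QQ(G)$, and $|G\times G:\Z(\theta)|$ divides $|G:\Z(G)|^2$. Proposition~\ref{pgroup}, applied to $\theta$, yields
\[|G:\Z(G)|\,\ZZ_{\QQ(G)}\subseteq L(\theta)\subseteq\ZZ[G].\]
If $p$ is odd, we can choose $\chi$ with $\QQ(G)=\QQ(\chi)$ and apply Proposition~\ref{pgroup} to $\chi$ itself.
\end{proof}

\section{Examples}

The bound for odd order in Theorem~\ref{main} is attained. Let $G$ be the central product of $C_{p^2}$ and an extraspecial group of order $p^{2n+1}$. Then $|G:\Z(G)|=p^{2n}$, and $\ZZ_{\QQ(G)}/\ZZ[G]$ has exponent $p^n$ by \cite[Proposition~13]{BS}.

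For $p=2$ the second character in Lemma~\ref{two} cannot be omitted. Consider
\[G=\langle a,b\mid a^8=b^4=1,\ bab^{-1}=a^{-1}\rangle.\]
Since $G/G'\cong C_2\times C_4$, the values of the linear characters generate $\ZZ[\sqrt{-1}]$. The other irreducible characters are induced from the abelian subgroup $\langle a,b^2\rangle$. Their values have the form $\pm(\zeta_8^j+\zeta_8^{-j})$ and generate $\ZZ[\sqrt2]$. So no single row generates $\QQ(G)=\QQ_8$. Here $\ZZ[G]=\ZZ[\sqrt{-1},\sqrt2]$ has index $2$ in $\ZZ[\zeta_8]$.

The second part of Theorem~\ref{main} also fails for $2$-groups. According to a computation reported in \cite[Section~5]{BS}, the exponent of $\ZZ_{\QQ(G)}/\ZZ[G]$ is $64$ for $G=\texttt{SmallGroup}(2^9,6480850)$, although $|G:\Z(G)|$ divides $16^2$.

\begin{thebibliography}{9}

\bibitem{BS}
A. Bächle and B. Sambale, \textit{Orders generated by character values}, Monatsh. Math. \textbf{191} (2020), 665--678. Numbering as in arXiv:1910.00209.

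\bibitem{ErezMorales}
B. Erez and J. Morales, \textit{The Hermitian structure of rings of integers in odd degree abelian extensions}, J. Number Theory \textbf{40} (1992), 92--104.

\bibitem{Froehlich}
A. Fröhlich, \textit{Galois module structure of algebraic integers}, Springer-Verlag, Berlin, 1983.

\bibitem{Jacobinski}
H. Jacobinski, \textit{On extensions of lattices}, Michigan Math. J. \textbf{13} (1966), 471--475.

\bibitem{Malinin}
D. Malinin, \textit{On integral representations of finite groups and rings generated by character values}, J. Algebra Appl. (2023), doi:10.1142/S0219498823501207.

\bibitem{Neukirch}
J. Neukirch, \textit{Algebraic number theory}, Grundlehren der mathematischen Wissenschaften, Vol. 322, Springer-Verlag, Berlin, 1999.

\end{thebibliography}

\end{document}
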